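\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\bse{\begin{subequations}}
\def\ese{\end{subequations}}
\def\kF{k_{\text{F}}}
\def\E{\mathbb{E}}
\def\Tr{\text{Tr}\,}
\begin{document}

\title{Non-Hydrodynamic Initial Conditions Can Outlast Hydrodynamic Ones}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a three-dimensional disordered metal an initial density wave relaxes with a $t^{-3/2}$ long-time tail, to which an initial current is known to add a subleading $t^{-5/2}$ term. We show that non-hydrodynamic initial conditions can instead dominate the relaxation. If wave packets spread diffusively, there are initial states, correlated with the disorder, whose averaged density decays no faster than $t^{-3/4}$, up to logarithms, although it vanishes initially along with any finite set of other moments. For states that differ from equilibrium only by currents the corresponding exponent is $5/4$. The bounds are proved for the Anderson model, with no expansion in the disorder, and are given for general dimension and spreading law.
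\end{abstract}

\maketitle

A hydrodynamic theory replaces the state of a many-particle system by the densities of its conserved quantities \cite{Forster}. For particles that scatter off static impurities this leads to the diffusion equation, according to which a density wave $\delta n$ with wave vector $q$ decays as $e^{-Dq^2t}$, however it was prepared. At long times the exponential is overtaken by an algebraic long-time tail (LTT) \cite{LTT,Ernst}. In a disordered metal the leading LTT at small $q$ is due to weak localization \cite{Lee}.

Kirkpatrick, Belitz, and Dorfman (KBD) \cite{KBD} asked how this tail depends on the initial values of variables other than the density. For noninteracting electrons in $d=3$ dimensions, with Fermi wave number $\kF$ and mean-free path $\ell\gg1/\kF$, their kinetic theory gives
\bse
\label{eq:KBD}
\be
\delta n(q,t)=\delta n(q,0)\,G(t)+\delta n_\perp\,G_\perp(t)\ ,
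\ee
where $\delta n_\perp$ is proportional to the initial longitudinal current. For $Dq^2t\gg1$,
\bea
G(t)&\simeq&\frac{3}{4\sqrt\pi}\,\frac{q}{\kF^2\ell}\,(Dq^2t)^{-3/2}\ ,\\
G_\perp(t)&\simeq&\frac{9}{8\sqrt\pi}\,\frac{q}{\kF^2\ell}\,(Dq^2t)^{-5/2}\ .
\eea
\ese
The second term thus cannot be absorbed into the initial density. KBD also argued that initial correlations make every reduced description incomplete, but did not calculate their effect.

Two features limit the memory described by Eqs.~(\ref{eq:KBD}). First, it is subleading. Second, $G_\perp=-\partial_tG/Dq^2$, and we will see that a relation of this form is exact. To first order in $t_s=-\delta n_\perp/Dq^2\delta n(q,0)$ the density is therefore $\delta n(q,0)\,G(t+t_s)$, which is the hydrodynamic relaxation with a shifted clock. Later work found a $t^{-d/2}$ tail for density waves at large $q$ \cite{Poepperl}. Lasting effects of the initial state are also known for fluctuations in one-dimensional diffusion \cite{singlefile}, and for kinetic equations with unbounded relaxation times \cite{Gavassino}. We know of no result in which the mean density of a diffusive metal relaxes more slowly than $G$.

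In this Letter we show that such slow relaxation occurs once the initial state may be correlated with the impurities. The exponents $3/2$ and $5/2$ in Eqs.~(\ref{eq:KBD}) are then replaced by $3/4$ and $5/4$. Both are smaller than the hydrodynamic exponent, so no change of the amplitude or the time argument of $G$ can account for them.

We consider noninteracting electrons on $\mathbb{Z}^d$ with the Anderson Hamiltonian
\be
H=-\sum_{|x-y|=1}|x\rangle\langle y|+\sum_xV_x\,|x\rangle\langle x|\ .
\ee
The $V_x$ are independent and uniform on $[-W,W]$, with any $W>0$, and $\E$ denotes their average. The initial one-particle density matrix is
\be
\rho(0)=f_0(H)+gBg\ ,\qquad g=g(H)\ ,
\label{eq:rho}
\ee
with $f_0$ the Fermi function at a positive temperature. The energy filter $g$ is real, smooth, and compactly supported, with $w\equiv g^2\le f_0(1-f_0)$. This is the operator version of the parameterization $\delta f=w\phi$ of kinetic theory. For Hermitian $B$ with $\|B\|\le1$ one has $0\le\rho(0)\le1$, so no linearization is involved.

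We call $B$ {\it admissible} if $\|B\|\le1$, if $B_{xx'}=0$ for $|x-x'|$ larger than some $r_0$, and if it carries the wave vector $q$,
\be
B_{x+y,x'+y}(V)=e^{iq\cdot y}B_{xx'}(V_{\,\cdot\,+y})\ .
\label{eq:cov}
\ee
The finite range excludes states obtained by running the dynamics backwards for arbitrarily long times. We define
\be
\delta n(q,t)=\E\,\langle0|e^{-iHt}gBg\,e^{iHt}|0\rangle\ .
\ee
The physical state uses the Hermitian part of $B$, and its averaged excess density is $\text{Re}\,[e^{iq\cdot y}\delta n(q,t)]$ at site $y$. Reduced descriptions use the correlation functions
\be
C_m(x,x';z_1,\ldots,z_m)=\E\left[\langle x|gBg|x'\rangle\,V_{z_1}\cdots V_{z_m}\right].
\ee
$C_0$ is equivalent to the initial single-particle distribution, and $C_1,C_2,\ldots$ are the higher levels of the electron-impurity hierarchy.

We will use two kinds of states. {\it Local-equilibrium} states have $B=\sum_xb_x|x\rangle\langle x|$, and $b_x\propto e^{iq\cdot x}$ is the hydrodynamic initial condition. {\it Pure-current} states have $B=\sum_eb_eJ_e$, with $J_e=i|x\rangle\langle x'|-i|x'\rangle\langle x|$ on the bond $e=(x,x')$. For them $gBg$ is antisymmetric. The particle density, and also the energy-resolved density, then has its equilibrium value at every site {\it of every sample}.

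The dynamics enters only through the wave packet $\psi_t=e^{-iHt}g|0\rangle$. Let its width obey
\be
R(t)\equiv\Big(\E\sum_x|x|^2|\psi_t(x)|^2\Big)^{1/2}\le Ct^\zeta\quad(t\ge1)\ ,
\label{eq:R}
\ee
with $0<\zeta\le1$. Since the velocity is bounded, this always holds with $\zeta=1$. Diffusion means $\zeta=1/2$. We call the system {\it metallic} if $\psi_0$ is almost surely orthogonal to all normalizable eigenstates of $H$. Finally, we fix an integer $N\ge0$ and choose $g$ such that
\be
\int d\epsilon\ \nu_0(\epsilon)\,w^{(N+1)}(\epsilon)\ne0\ ,
\label{eq:nondeg}
\ee
with $\nu_0$ the density of states of the clean lattice. In $d=3$, $\nu_0$ is analytic above the lower band edge, up to the first Van Hove singularity, and it is not a polynomial there. Every interval in this range thus supports such a $g$.

An overbar will denote the time average over $[t,2t]$. There is a $q_0>0$ such that the following statements hold for almost every $q$ with $|q|<q_0$.

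(i) There is an admissible local-equilibrium state with
\bse
\label{eq:main}
\be
|\overline{\delta n}(q,t)|\ge t^{-\zeta d/2}\,(\ln t)^{-6-d/2}
\label{eq:i}
\ee
for all sufficiently large $t=2^j$, $j\in\mathbb{N}$. In a metal it can be chosen such that any prescribed finite set of values of the $C_m$ vanishes, including the initial density $\delta n(q,0)$.

(ii) In a metal with $d\ge2$, for every $a>1+\zeta(d/2-1)$, there is an admissible pure-current state with
\be
\limsup_{t\to\infty}\ t^a\,|\delta n(q,t)|=\infty\ .
\label{eq:ii}
\ee
Again any finite set of values of the $C_m$ can be made to vanish.

(iii) Under the conditions of (ii) there is a sequence of admissible pure-current states, labeled by a length $L\to\infty$, for which {\it all} $C_m$ with $m\le N$ vanish faster than any power of $1/L$, uniformly in their arguments, while $\sup_{t\ge1}t^a|\delta n(q,t)|$ grows at least as a positive power of $L$.

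(iv) Let $I(t)=\E\sum_y\big(\,\overline{|\psi(y)|^2}\,\big)^2$ be the inverse participation ratio of the time-averaged packet. If $I(t)=O(t^{-d/2})$, as is expected for diffusion, then every admissible state obeys
\be
\overline{\delta n}(q,t)=O(t^{-d/4}\ln t)\qquad(t=2^j)\ .
\label{eq:iv}
\ee
\ese

For diffusion in $d=3$, (i) and (ii) give the exponents $3/4$ and $5/4$, and (iv) shows that the first one cannot be improved. Statement (iii) makes the incompleteness anticipated by KBD quantitative at every level of the hierarchy. Even with no information about transport, $\zeta=1$, both exponents equal $3/2$, and the memory exceeds $G_\perp$ by essentially a full power of $t$.

For $d=3$ and small $W$, purely absolutely continuous spectrum in an energy interval has recently been reported \cite{OpenAI}. Building on this, Gao \cite{Gao} finds, for $g$ supported in a fixed interval near the lower band edge, that $R(t)^2/t$ has a finite limit and that the rescaled packet tends to a mixture of Gaussians with positive diffusivities. The latter excludes bound states, so this is a metal with $\zeta=1/2$, in the weak-disorder regime considered by KBD. Gao describes the proof as awaiting independent verification. The proofs of (i)--(iv), to which we now turn, do not use it.

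\medskip
{\it Locality and a static sum rule}\ \ We write $O(r^{-\infty})$ for a quantity that is smaller than any power of $1/r$. By Jackson's theorem, a smooth function $\gamma$ can be approximated on $[-2d-W,2d+W]$ to within $O(r^{-\infty})$ by a polynomial of degree $r$. Such a polynomial in $H$, applied to $|y\rangle$, involves only sites within a distance $r$ of $y$. Hence, uniformly in $V$, $\langle x|\gamma(H)|y\rangle=O(|x-y|^{-\infty})$, and changing $V$ beyond a distance $r$ from $y$ changes $\gamma(H)|y\rangle$ by $O(r^{-\infty})$ in norm. We refer to these two facts as locality.

Since $H$ is a symmetric matrix, a local-equilibrium state evolves according to
\be
\delta n(q,t)=\E\sum_x|\psi_t(x)|^2\,b_x\ .
\label{eq:dn}
\ee
Unitarity provides the sum rule
\be
\sum_x|\psi_t(x)|^2=c_0\le1\ ,\qquad c_y\equiv\langle y|w(H)|y\rangle\ .
\label{eq:sum}
\ee
The time-independent random field $c_y$ plays the role of a local compressibility.

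Let $p_n$ be the orthonormal Legendre polynomials on $[-W,W]$. For a multi-index $\alpha$ of finite degree $|\alpha|=\sum_x\alpha_x>N$ we put $h_z=\prod_xp_{\alpha_x}(V_{x+z})$. The $h_z$ are bounded and orthonormal, each depends on finitely many sites, and each is orthogonal to all polynomials in $V$ of degree at most $N$. By locality, $\E[h_zc_0]=O(|z|^{-\infty})$, so
\be
S(q)=\sum_ze^{iq\cdot z}\,\E[h_zc_0]
\label{eq:S}
\ee
is continuous. We claim that $S(0)\neq0$ for some such $\alpha$.

To see this, consider $\Theta=\sum_y(c_y-c_y|_{V_0=0})$, which converges uniformly by locality. It obeys
\be
\partial\Theta/\partial V_0=\langle0|w'(H)|0\rangle\equiv u(V)\ .
\ee
For polynomial $w$ this is the cyclic property of the trace, and it extends to smooth $w$ by approximation. If $\alpha_0\ge1$, translational invariance gives $S(0)=\sum_y\E[h_0c_y]=\E[h_0\Theta]$. Suppose this vanishes whenever $\alpha_0\ge1$ and $|\alpha|>N$. Average $\Theta$ over the potential outside a box $\Lambda\ni0$. The result is continuous, and its Legendre expansion shows that it is a polynomial of degree at most $N$ plus a function independent of $V_0$. The same average of $u$ is then a polynomial of degree less than $N$ (zero, if $N=0$). Now put $V_x=v$ throughout $\Lambda$ and let $\Lambda$ grow. By locality the limit is $\int d\epsilon\,\nu_0(\epsilon)w'(\epsilon+v)$, which must be a polynomial of degree less than $N$ for $|v|\le W$. This contradicts Eq.~(\ref{eq:nondeg}).

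We fix $\alpha$ with $S(0)\ne0$, and $q_0$ such that $S(q)\ne0$ for $|q|<q_0$.

\medskip
{\it A density wave that does not diffuse}\ \ Let $L$ be a large integer. Let $\chi$ be the normalized indicator function of the cube of half-width $L$, and let $K_0$ be $L^{-d/2}$ times the indicator function of the cube of half-width $4L$. The convolution $K=\chi*\chi*\chi*K_0$ is even, and $K(x)=L^{-d/2}$ for $|x|\le L$. With $\nabla$ a lattice difference and $\int_k=\int d^dk/(2\pi)^d$ over the Brillouin zone,
\be
|K|,\ L|\nabla K|\le L^{-d/2}\ ,\quad\int_k|k|\,|\hat K(k)|\le CL^{-1-d/2}\ .
\label{eq:K}
\ee
These bounds follow from $\sum_x|\nabla\chi|\le1/L$, $|\hat K_0|\le CL^{d/2}$, and $|\hat\chi|\le\prod_i\min(1,\pi/2L|k_i|)$. Now consider
\be
b_x=\sum_zK(x-z)\,e^{iq\cdot z}h_z\ ,
\label{eq:b}
\ee
which obeys Eq.~(\ref{eq:cov}) and has a mean square of order one. We insert it into Eq.~(\ref{eq:dn}) and use the sum rule in the form
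\bse
\bea
\sum_x|\psi_t(x)|^2K(x-z)&=&c_0K(z)\nonumber\\
&&+\int_k\hat K(k)\,e^{-ik\cdot z}\eta_k\ ,\qquad\label{eq:split}\\
\eta_k&=&\sum_x|\psi_t(x)|^2(e^{ik\cdot x}-1)\ .
\eea
\ese
The first term in Eq.~(\ref{eq:split}) contributes $L^{-d/2}S(q)+O(L^{-\infty})$. The second one contributes a Fourier series in $q$ with coefficients $\int_k\hat K(k)e^{-ik\cdot z}\,\E[h_z\eta_k]$. The inequalities of Bessel and Schwarz give
\be
\sum_z|\E[h_z\eta_k]|^2\le\E|\eta_k|^2\le k^2R(t)^2\ .
\ee
By Minkowski's inequality and Eq.~(\ref{eq:K}), the $\ell^2$ norm of the coefficients is at most $CL^{-1-d/2}R(t)$. Parseval's identity then yields
\bse
\label{eq:plateau}
\bea
&&\delta n(q,t)=L^{-d/2}\left[S(q)+\Delta_L(q,t)+O(L^{-\infty})\right],\qquad\\
&&\int_q|\Delta_L(q,t)|^2\le C\,R(t)^2/L^2\ ,
\eea
\ese
with $C$ and the last error term independent of $t$.

This is the central formula. The averaged density wave is frozen until a packet has spread over the length $L$. For diffusion this takes a time $L^2/D$, which can exceed $1/Dq^2$ by any factor.

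To respect the Pauli principle we need a bounded $b$. Write $b=\chi*\chi*\chi*\xi$, with $\xi_x=\sum_zK_0(x-z)e^{iq\cdot z}h_z$. The sum over $z$ splits into a fixed number of sums of independent, bounded, centered terms, so $|\xi_x|>s$ has probability at most $Ce^{-cs^2}$ \cite{Hoeffding}. We set $\xi_x$ to zero wherever $|\xi_x|>\ln L$, and call the resulting field $b^L$. It obeys Eq.~(\ref{eq:cov}), and
\be
|b^L_x|\le\ln L\ ,\qquad|\nabla b^L_x|\le(\ln L)/L\ .
\label{eq:bounded}
\ee
Furthermore, $\E|b_0^L-b_0|=O(L^{-\infty})$. By translational invariance and Eq.~(\ref{eq:sum}) this also bounds the change of $\delta n$ at all times. Equations~(\ref{eq:plateau}) therefore hold for $b^L$.

Now let $t_j=2^j$ and $L_j=\lceil j\,t_j^\zeta\rceil$. Equations~(\ref{eq:R}) and (\ref{eq:plateau}) give $\int_q|\overline{\Delta}_{L_j}(q,t_j)|^2\le C/j^2$. This is summable, so $\overline\Delta_{L_j}(q,t_j)\to0$ for almost every $q$. For these $q$, the state $b^{L_j}$ produces
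\be
\overline{\delta n}(q,t_j)=L_j^{-d/2}\,[S(q)+o(1)]\ .
\label{eq:octave}
\ee

\medskip
{\it Loss of memory}\ \ For any admissible $B$, Eq.~(\ref{eq:cov}) implies
\bse
\bea
\delta n(q,t)&=&\sum_{|x|\le r_0}\E\,[B_{0x}A_{x0}(t)]\ ,\label{eq:BA}\\
A(t)&=&e^{iHt}g\,e^{-iq\cdot X}g\,e^{-iHt}\ ,
\eea
\ese
with $X$ the position operator. If $\psi^x$ is the packet that starts at $x$, then $A_{x0}=\sum_ye^{-iq\cdot y}\psi^x(y)^*\psi(y)$. Parseval's identity, the Schwarz inequality, and translational invariance give
\be
\int_q\E\,|\overline{A}_{x0}|^2\le\E\sum_y\overline{|\psi^x(y)|^2}\ \,\overline{|\psi(y)|^2}\le I(t)\ .
\label{eq:I}
\ee
If $I(t)=O(t^{-d/2})$, then $\sum_jj^{-2}t_j^{d/2}\,\E|\overline A_{x0}(t_j)|^2$ has a finite integral over $q$. It is therefore finite for almost every $q$ and all $x$. Together with Eq.~(\ref{eq:BA}) this proves (iv).

A weaker conclusion holds in any metal. Let $\mu$ be the spectral measure of $\psi_0$, which has no atoms, and let $\varrho=\overline{|\psi\rangle\langle\psi|}$. Then
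\be
\sum_y\varrho_{yy}^2\le\Tr\varrho^2=\iint d\mu(\epsilon)\,d\mu(\epsilon')\,\Big|\overline{e^{i(\epsilon-\epsilon')t}}\Big|^2\to0\ ,
\ee
and hence $I(t)\to0$. The operators that obey Eq.~(\ref{eq:cov}) with $q\to-q$ form a Hilbert space with squared norm $\E\sum_x|A_{x0}|^2$. This norm is invariant under left multiplication by $e^{\pm iHt}$ and under taking adjoints, so the time evolution is unitary. By the mean ergodic theorem \cite{ReedSimon}, $\overline A_{00}$ converges in mean square. By Eq.~(\ref{eq:I}) and Fatou's lemma the limit vanishes for almost every $q$. For these $q$, every fixed bounded local-equilibrium state obeys
\be
\overline{\delta n}(q,t)\to0\qquad(t\to\infty)\ .
\label{eq:relax}
\ee

\medskip
{\it Local-equilibrium states}\ \ We fix $q$ such that Eq.~(\ref{eq:octave}) holds and, in a metal, also Eq.~(\ref{eq:relax}). In the metallic case we first remove the prescribed initial moments. They are bounded linear functionals $\lambda_i(b)$, which we may take to be linearly independent. There are then fixed bounded fields $\beta_i$, obeying Eq.~(\ref{eq:cov}), with $\lambda_i(\beta_{i'})=\delta_{ii'}$.

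For the field (\ref{eq:b}), each $\lambda_i$ has the form
\be
\sum_{x,z}K(x-z)\,e^{iq\cdot z}\,\E\,[Q\,g_{yx}\,g_{xy'}\,h_z]\ ,
\label{eq:lambda}
\ee
with fixed sites $y,y'$ and a fixed monomial $Q(V)$. By locality the average is both $O(|x|^{-\infty})$ and $O(|z|^{-\infty})$, so it is absolutely summable. Thus $\lambda_i(b^L)=O(L^{-d/2})$. We replace $b^L$ by $b^L-\sum_i\lambda_i(b^L)\beta_i$, for which all $\lambda_i$ vanish. By Eq.~(\ref{eq:relax}) this changes only the $o(1)$ term in Eq.~(\ref{eq:octave}).

Next we superpose all length scales,
\be
b=\sum_{j\ge j_0}a_j\,j^{-3}\,b^{L_j}\ ,
\ee
with $j_0$ large. Since $|b^{L_j}|\le Cj$, the series converges uniformly. To rule out cancellations, draw the $a_j$ independently and uniformly from $[-1,1]$. With the other coefficients fixed, $\overline{\delta n}(q,t_j)=Y+a_jZ_j$, where $Y$ does not depend on $a_j$ and $Z_j=j^{-3}L_j^{-d/2}[S(q)+o(1)]$. The probability that $|Y+a_jZ_j|<j^{-2}|Z_j|$ is at most $j^{-2}$. By the Borel-Cantelli lemma, almost every choice of the $a_j$ gives
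\be
|\overline{\delta n}(q,t_j)|\ge c\,j^{-5-d/2}\,t_j^{-\zeta d/2}
\ee
for all large $j$. We fix one such choice and normalize $b$. This proves (i).

\medskip
{\it Pure currents}\ \ Let $\Phi=\sum_x\varphi_x|x\rangle\langle x|$. Then $B=-i[H,\Phi]$ is the pure-current state with $b_e=(\nabla\varphi)_e$. Since $g$ commutes with $H$, the two responses are related by
\be
\delta n_B(q,t)=\partial_t\,\delta n_\Phi(q,t)\ .
\label{eq:deriv}
\ee
For $\varphi_x=e^{iq\cdot x}$ this is the exact relation between $G_\perp$ and $G$ announced above. A similar identity underlies the quantum boomerang effect \cite{Prat}.

We choose $\varphi=Lb^L$ with $L=L_j$, so that $|b_e|\le\ln L$ by Eq.~(\ref{eq:bounded}). Let $\Gamma=\sup_{t\ge t_j}t^a|\delta n_B|$, and note that $a>1$. If $\Gamma$ is finite, $\delta n_\Phi$ has a limit as $t\to\infty$, and by Eq.~(\ref{eq:relax}) this limit is zero. Therefore $|\delta n_\Phi|\le\Gamma t^{1-a}/(a-1)$ for $t\ge t_j$. Comparison with Eq.~(\ref{eq:octave}) gives
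\be
\Gamma\ge c\,t_j^{a-1}L_j^{1-d/2}\ .
\label{eq:Gamma}
\ee
For $a>1+\zeta(d/2-1)$ this grows as a positive power of $L$. It still does so after we divide $B$ by $2d\ln L$ to make it admissible.

Now consider $C_m$ for $m\le N$. By locality the truncation of $\xi$ changes it by $O(L^{-\infty})$, so we may use Eq.~(\ref{eq:b}). Then $C_m$ is a sum over bonds $e=(y,y')$ of terms
\be
L\sum_z(\nabla K)(y-z)\,e^{iq\cdot z}\,\E\,[h_z\,\langle x|gJ_eg|x'\rangle\,V_{z_1}\cdots V_{z_m}]\ .
\label{eq:Cm}
\ee
Because $K$ is flat near the origin, only $z$ with $|z-y|\ge L-1$ contribute. In the matrix element we set $V=0$ beyond a distance $L/2$ from $y$. By locality this changes it by $O(L^{-\infty})$ times a function of $y$ whose sum is bounded uniformly in $x$ and $x'$. As $\E|b_e|$ is bounded, the total error is $O(L^{-\infty})$. The modified matrix element does not depend on the sites that enter $h_z$. Averaging over those sites first gives zero, since $h_z$ is orthogonal to polynomials of degree $m\le N$. This proves (iii).

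If $\zeta=1/2$ and the hypothesis of (iv) holds, we can also say when the signal appears. For any $\varepsilon>0$, the bound behind Eq.~(\ref{eq:iv}) makes $\overline{\delta n}_\Phi=o(L^{1-d/2})$ for $t=2^{j'}\ge L^{2+\varepsilon}$. The normalized current state must then reach $|\delta n|\ge L^{-1-d/2-2\varepsilon}$ at a time between $t_j$ and $4L^{2+\varepsilon}$.

For (ii) we regard the prescribed moments as functionals of $\varphi$, and subtract fixed bounded fields from $\varphi$ as before. Equation~(\ref{eq:lambda}), with $L\nabla K$ in place of $K$ and the bond in place of the site $x$, shows that their coefficients are $O(L^{-d/2})$. This is negligible compared to $L^{1-d/2}$, so Eq.~(\ref{eq:Gamma}) is unchanged. The bounded bond fields that obey Eq.~(\ref{eq:cov}) and have vanishing prescribed moments form a Banach space. We have shown that the bounded functionals $t^a\delta n(q,t)$, $t\ge1$, are not uniformly bounded on its unit ball. By the uniform boundedness principle \cite{ReedSimon} they are unbounded on a single element. Since $|\delta n|\le1$, this is Eq.~(\ref{eq:ii}).

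\medskip
Three comments put these results in context.

(1) Static fluctuations of the compressibility convert a long-wavelength excess of particles into a density wave at the wave vector $q$. This is the free-volume mechanism of Ernst {\it et al.} \cite{Ernst}, see also Ref.~\onlinecite{Poepperl}. A plane-wave initial state has to use it twice, once to reach the slow modes and once to return, and each step costs a factor of $L^{-d/2}$ with $L\sim\sqrt{Dt}$. The state (\ref{eq:b}) uses it only once. The same square root appears in the variance decay of classical random walks in random media \cite{Mourrat}, and the use of conserved quantities to bound relaxation from below goes back to Mazur \cite{Mazur}.

(2) The slow states need no knowledge of the time evolution. For $N=0$ and weak disorder one can take $h_z\propto V_z$, so that Eq.~(\ref{eq:b}) is just the potential, demodulated at $q$ and smoothed. As an order-of-magnitude estimate, its signal at $L\sim\sqrt{Dt}$ is $(\kF\ell)^{-1/2}(\kF^2Dt)^{-3/4}$ relative to the initial amplitude of a plane wave of equal strength. This exceeds the tail of $G$ for $Dq^2t\gtrsim(q\ell)^{-2/3}$. In a given sample the state in (i) has a long-wavelength chemical potential, which the disorder-averaged density does not register. The states in (ii) and (iii) do not even have that.

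(3) The slow states have long-range correlations with the disorder, and we do not dispute Eqs.~(\ref{eq:KBD}) for uncorrelated ones. The value $\zeta=1/2$ and the hypothesis of (iv) are inputs that we have not proved, and the hydrodynamic exponent $3/2$ is taken from kinetic theory. We have not shown that the exponent in (ii) is optimal, and we have not treated interactions.

In summary, the long-time density of a diffusing electron system can be governed by initial data that a hydrodynamic or kinetic description discards. In three dimensions their effect can decay as slowly as the square root of the hydrodynamic long-time tail.

\end{document}
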